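\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\Proph}{\mathsf{Proph}}
\newcommand{\one}{\mathbf{1}}

\title{Poisson Arrivals Are the Worst Case:\\ Tight Guarantees for the Multi-unit IID Prophet Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma_{k,n}$ be the tight guarantee, relative to a prophet, of an online algorithm that selects $k$ out of $n$ IID values. Jiang, Ma and Zhang expressed $\gamma_{k,n}$ as a semi-infinite linear program and asked whether $\inf_n\gamma_{k,n}=\lim_n\gamma_{k,n}$ for $k>1$.

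We prove that this holds for every $k$. The limit is the tight guarantee $\gamma_k$ under Poisson arrivals, and $\gamma_{k,n}-\gamma_k$ lies between two positive absolute multiples of $\sqrt k/n$ for all $n>k$. We characterize $\gamma_k$ exactly by a nonlinear system that reduces to the Hill--Kertz equation when $k=1$; earlier systems were only shown to give lower bounds. Finally, we show that $\sqrt k(1-\gamma_k)$ converges to the value of a Brownian control problem. This value lies between $0.152$ and $0.19$, less than half of the constant $1/\sqrt{2\pi}$ in the previous guarantee.
\end{abstract}

\section{Introduction}

In the multi-unit IID prophet inequality, a decision maker holds $k$ slots and meets $n$ agents, whose values are drawn independently from one known distribution. Each agent is accepted or turned away on arrival. The benchmark is a prophet who collects the $k$ largest values. We write $\gamma_{k,n}$ for the largest fraction of the prophet's expected reward that can be earned online under every distribution.

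The case $k=1$ is well understood. \citet{HK82} determined $\gamma_{1,n}$, \citet{Kertz86} found its limit $0.745\ldots$ through a differential equation, and \citet{Correa21} showed that the limit is a valid guarantee for every $n$. For general $k$, \citet{JMZ} characterized $\gamma_{k,n}$ by a semi-infinite ``Type Coverage'' LP. Their computations suggested that
\begin{equation}\label{eq:conj}
\inf_{n>k}\gamma_{k,n}=\lim_{n\to\infty}\gamma_{k,n},
\end{equation}
and they posed \eqref{eq:conj} for $k>1$ as an open problem. The limit itself was not characterized either: \citet{BPV} and \citet{Molina} bound $\liminf_n\gamma_{k,n}$ from below, without a matching upper bound. This paper proves \eqref{eq:conj} for all $k$, characterizes the common value, and determines its behavior for large $k$.

\subsection{Main Technique}

For one slot, an instance can be made harder by splitting each agent into two whose maximum has the original distribution \citep{Liu21}. With several slots this argument breaks down, because a policy for the split instance may accept both halves of one agent. We instead compare $n$ agents directly with a Poisson process, after changing both the values and the length of the horizon.

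\paragraph{Charging time for each acceptance.}
A policy that accepts each agent with probability $k/n$ waits a geometric time between acceptances. This time is an exponential variable rounded up to an integer, and the rounding adds some amount $\delta\in(1/2,1)$ on average. We shorten the Poisson horizon to $n-\delta k$ and compensate with a sure payment of $\delta\mu$ per slot, where $\mu$ is the mean value. With suitably transformed values, the Poisson decision maker, payment included, earns no more than the discrete one. The two prophets earn almost the same.

A sure payment made to both the decision maker and the prophet raises their ratio. We show that this gain exceeds the mismatch between the prophets unless $k/n$ is close to one. In that remaining range a static threshold already beats the Poisson guarantee, apart from two tiny cases that we check directly.

\paragraph{Type Coverage with equality.}
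In the Poisson model we show that a worst-case instance exists and that its optimal policy meets \emph{every} Type Coverage constraint with equality. Equivalently, the policy's acceptance rate, sampled at a uniformly random time at which a slot is free, has exactly a Gamma distribution. This yields the system for $\gamma_k$. As $k$ grows the Gamma law becomes Gaussian, which leads to the Brownian problem.

\subsection{New Results}

Let $\eps_k=k^ke^{-k}/k!\sim1/\sqrt{2\pi k}$, and let $\gamma_k$ be the tight guarantee under Poisson arrivals (Definition~\ref{def:poisson}).
\begin{enumerate}
\item For all $n>k\ge1$, we prove (Theorem~\ref{thm:main}) that
\[
\frac{1}{400}\cdot\frac{k\eps_k}{n}\ \le\ \gamma_{k,n}-\gamma_k\ \le\ 1500\cdot\frac{k\eps_k}{n}.
\]
This establishes \eqref{eq:conj}, along with the order of convergence in both $k$ and $n$. In particular, the large-$n$ guarantees $0.8293$, $0.8648$, $0.8875$, $0.9035$ reported by \citet{BPV} for $k=2,\ldots,5$ hold for every $n$. The best guarantees known for every $n$ were $0.7427$, $0.7857$, $0.8125$, $0.8311$ \citep{Beyhaghi21}.
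\item We show that $\gamma_k$ is the unique parameter for which a certain nonlinear system is solvable (Theorem~\ref{thm:system}). Any solution supplies both an optimal policy and a worst-case instance.
\item We show that $\gamma_k=1-(c^*+o(1))/\sqrt k$, where $c^*\in(0.152,0.19)$ is the value of a Brownian control problem (Theorem~\ref{thm:large}). The order $1/\sqrt k$ was known \citep{JMZ}. The best known constant was $1/\sqrt{2\pi}\approx0.399$, from the static threshold guarantee $1-\eps_k$ \citep{Yan11}.
\end{enumerate}

\subsection{Further Related Work}

\paragraph{Nonlinear systems for several slots.}
The closest works are \citet{BPV} and \citet{Molina}. Extending \citet{Correa21}, they represent the prophet through Beta and Gamma distributions, as we do. They then design policies whose threshold quantiles reproduce that distribution separately at each number of free slots. Our system constrains only the sum over these numbers, and couples the thresholds through the dynamic program. \citet{Molina} also prove the analogue of \eqref{eq:conj} when one slot competes against the average of several top values.

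\paragraph{Poisson arrivals.}
\citet{Allaart07} studies the single-slot IID problem with Poisson arrivals. Poisson instances are known to be extremal for static thresholds \citep{CDL} and for the ex-ante benchmark \citep{JMZ21}. Our Poisson model is the intensity control problem of \citet{GvR}, and our explicit hard instance is a variant of their exactly solvable exponential example. The case $\delta=1/2$ of our change of horizon corresponds to the Poisson approximation of the binomial distribution by \citet{Bolshev63}.

\paragraph{Fixed distributions.}
\citet{KM26} obtain sharper guarantees when the distribution is held fixed while $n\to\infty$. They note that the dependence of the worst-case limit on $k$ was not understood.

\section{Problem Classes and the Poisson Framework}\label{sec:model}

Throughout, $n>k\ge1$, $m=n-k$ and $\rho=k/n$. We write $\Gamma_j$ for a sum of $j$ independent standard exponential variables. We use the standard facts that $\eps_k$ decreases, that $\sqrt k\,\eps_k$ increases from $1/e$ to $1/\sqrt{2\pi}$, and that $\E(k-\Gamma_k)^+=k\eps_k$.

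\begin{definition}[IID Instances]
An IID instance is a random variable $X\ge0$ with mean $\mu\in(0,\infty)$. Let $q(x)=\Pr[X>x]$ and $\phi(p)=\E(X-p)^+$. The optimal reward $V^l_j$ with $l$ slots and $j$ agents to go satisfies
\[
V^l_{j+1}=V^l_j+\phi(V^l_j-V^{l-1}_j),\qquad V^0_j=V^l_0=0.
\]
Let $\DP_n(X)=V^k_n$, let $\Proph_n(X)$ be the expected sum of the $k$ largest of $n$ independent copies of $X$, and let $\gamma_{k,n}=\inf_X\DP_n(X)/\Proph_n(X)$.
\end{definition}

By approximation in $L^1$, restricting to finite supports as in \citet{JMZ} gives the same infimum. Let $1/R^*$ be the $(k+1)$-st smallest of $n$ independent uniform variables on $[0,1]$. Given $R^*$, the $k$ smaller ones are uniform on $[0,1/R^*]$. Hence
\begin{equation}\label{eq:prophn}
\Proph_n(X)=\int_0^\infty\E\min\{\Bin(n,q(x)),k\}\,dx=k\int_0^\infty\E\min\{1,q(x)R^*\}\,dx .
\end{equation}
A static threshold guarantees $\E\min\{\Bin(n,\rho),k\}/k$ \citep[Section~4.1]{JMZ}. Since this equals $1-(1-\rho)\Pr[\Bin(n,\rho)=k]$, we have
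\begin{equation}\label{eq:static}
\frac{1-\gamma_{k,n}}{\eps_k}\le(1-\rho)\frac{\eps_m}{\eps_n}\le\sqrt{1-\rho}.
\end{equation}

Suppose next that agents with value above $x$ arrive as a Poisson process of rate $s(x)$. Accepting the best agents at total rate $u$ earns reward at rate $G(u)=\int_0^\infty\min\{u,s(x)\}dx$. Because $\E\min\{\Pois(s),k\}=\E\min\{s,\Gamma_k\}$, the prophet earns $T\,\E G(\Gamma_k/T)$ over a horizon $T$. We take $G$ as the primitive. We also allow $G(0)>0$, which represents vanishingly rare agents of enormous value.

\begin{definition}[Poisson Instances]\label{def:poisson}
A Poisson instance is a bounded, continuous, concave, nondecreasing function $G:[0,\infty)\to[0,\infty)$, not identically zero. A policy on $[0,T]$ is a point process with predictable intensity $\sigma_t$, bounded on compact subsets of $[0,T)$. Each point fills a slot, and the process stops at its $k$-th point. The \emph{occupation measure} $\pi$ of the policy is given by
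\[
\int f\,d\pi=\E\int_0^Tf(\sigma_t)\one\{\text{a slot is free at time }t\}\,dt.
\]
Let $\DP(G,T)=\sup_\pi\int G\,d\pi$ and $\Proph(G,T)=T\,\E G(\Gamma_k/T)$, and let
\[
\gamma_k=\inf_G\frac{\DP(G,T)}{\Proph(G,T)}.
\]
\end{definition}

Replacing $G(u)$ by $TG(u/T)$ converts horizon $T$ into horizon $1$. Thus $\gamma_k$ does not depend on $T$, and we omit $T$ when it equals $1$. For $p\ge0$ put $\psi(p)=\sup_{u\ge0}\{G(u)-pu\}$. This is a bijection from instances onto the nonzero, continuous, convex, nonincreasing functions $\psi\ge0$. Its inverse is $G(u)=\inf_{p\ge0}\{pu+\psi(p)\}$, and $\psi(0)=G(\infty)$. We write $\psi'$ for the right derivative.

\begin{lemma}[Dynamic Program]\label{lem:dp}
If $G$ is not constant, then the equations
\begin{equation}\label{eq:hjb}
\dot W^l=\psi(W^l-W^{l-1}),\qquad W^l(0)=0\quad(1\le l\le k),\qquad W^0\equiv0
\end{equation}
have a unique solution. Each price $p_l=W^l-W^{l-1}$ is strictly increasing, $\psi(p_l)>0$, and each $W^l$ is concave. Moreover $\DP(G,T)=W^k(T)$. This value is attained by using the rate $s_l(t)=-\psi'(p_l(T-t))$ when $l$ slots are free at time $t$.
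\end{lemma}

We will need a quantitative statement that the Poisson problem is hard. Define
\[
b_k=e^{3/2}(2k+1)\eps_k,\qquad M_k=b_k-\tfrac32+k\log(1+b_k/k),\qquad\kappa_k=\frac1{\eps_kM_k}.
\]

\begin{proposition}\label{prop:hard}
For every $k$, we have $\kappa_k\eps_k\le1-\gamma_k\le\eps_k$. Also $\kappa_k\ge0.35$ for all $k$, and $\kappa_k\ge0.4$ for $k\le24$.
\end{proposition}

Both statements are proved in Appendix~\ref{app:model}.

\section{The Tight Guarantee in the Poisson Setting}\label{sec:poisson}

Every instance can be written as $G(u)=G(0)+\int\min\{u,s\}\,\nu(ds)$, where $\nu=-G''$ is a measure on $(0,\infty)$. For a policy with horizon $1$, define
\[
A(s)=\int\min\{u,s\}\,\pi(du),\qquad Q(s)=\E\min\{\Gamma_k,s\}.
\]
These are the expected numbers of agents that the policy and the prophet take from the best stream of rate $s$. With $|\pi|$ denoting total mass,
\begin{equation}\label{eq:cover}
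\int G\,d\pi-\theta\,\Proph(G)=G(0)(|\pi|-\theta)+\int(A-\theta Q)\,d\nu .
\end{equation}
The inequalities $A(s)\ge\theta Q(s)$ are the Poisson form of the Type Coverage constraints of \citet{JMZ}. Letting $s\to0$ shows that they force $|\pi|\ge\theta$, so they imply the guarantee $\theta$. The next theorem says that all of them bind at the optimum.

\begin{theorem}[Exact Characterization of $\gamma_k$]\label{thm:system}
The constant $\gamma_k$ is the unique $\theta$ for which there is a nonconstant, continuous, convex, nonincreasing $\psi:[0,\infty)\to[0,\infty)$ with the following property. Let $W^l$ solve \eqref{eq:hjb}, put $s_l(t)=-\psi'\big(W^l(1-t)-W^{l-1}(1-t)\big)$, and let
\[
\dot x_l=s_{l+1}x_{l+1}-s_lx_l,\qquad x_l(0)=\one\{l=k\}\qquad(1\le l\le k),
\]
where $s_{k+1}x_{k+1}=0$. Then
\begin{equation}\label{eq:equalizer}
\sum_{l=1}^k\int_0^1x_l(t)\,\one\{s_l(t)\ge s\}\,dt=\theta\,\Pr[\Gamma_k\ge s]\qquad\text{for all }s\ge0.
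\end{equation}
For any such $\psi$, the corresponding instance has ratio exactly $\gamma_k$, and the rates $s_l$ earn exactly $\gamma_k\Proph(G)$ on every instance $G$.
\end{theorem}

Here $x_l(t)$ is the probability that $l$ slots are free at time $t$. So \eqref{eq:equalizer} says that $\pi$ is $\theta$ times the law of $\Gamma_k$. When $k=1$, it becomes $\int_t^1x_1=\theta z(t)$ with $z=e^{-s_1}$. Differentiating twice gives $\ddot z=\dot z\log z$, and therefore
\[
\dot z=z(\log z-1)+1-1/\theta,\qquad z(0)=1,\quad z(1)=0,
\]
which is the Hill--Kertz equation.

The proof, in Appendix~\ref{app:poisson}, also bounds the total value present in a worst-case instance.

\begin{lemma}\label{lem:bounded}
Some instance $G$ attains $\gamma_k$ and satisfies $G(\infty)\le250\,\Proph(G)$.
\end{lemma}

\section{The Poisson Setting is the Worst Case}\label{sec:finite}

\begin{theorem}[Finitely Many Agents]\label{thm:main}
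For all $n>k\ge1$,
\[
\frac{\rho\,\eps_k}{400}\le\gamma_{k,n}-\gamma_k\le1500\,\rho\,\eps_k .
\]
In particular, $\inf_{n>k}\gamma_{k,n}=\lim_{n\to\infty}\gamma_{k,n}=\gamma_k$.
\end{theorem}

The lower bound is the main part, and we derive it in three steps. A fourth step gives the upper bound. The lemmas are proved in Appendix~\ref{app:finite}.

\subsection*{First step: comparing the decision makers.}
For $v>0$ let
\[
D(v)=\frac1{1-e^{-v}}-\frac1v=\frac12+\sum_{j\ge1}\frac{2v}{v^2+4\pi^2j^2}.
\]
The first expression gives $D<1$ and $D'>0$. The second gives $D>1/2$ and $D'\le1/12$. Assume $\rho\le8/9$, and set
\[
\lambda=-\log(1-\rho)<2.2,\qquad\delta=D(\lambda)=\frac1\rho-\frac1\lambda,\qquad\tau=\frac k\lambda=n-\delta k,\qquad\beta=1-\frac{\lambda^2}{10}>\frac12 .
\]
To an IID instance $X$ we associate the Poisson instance
\begin{equation}\label{eq:GX}
G_X(u)=\int_0^\infty\min\big\{(1-\delta q(x))u,\ q(x)h(u)\big\}\,dx,\qquad h(u)=\min\Big\{1,\ \beta+(1-\beta)\frac u\lambda\Big\}.
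\end{equation}
The factor $h$ discounts rates below $\lambda$. At those rates, rounding up adds less than $\delta$ to the waiting time.

\begin{lemma}\label{lem:online}
$\DP_n(X)\ge\DP(G_X,\tau)+\delta k\mu$.
\end{lemma}

\subsection*{Second step: comparing the prophets.}
Put $c_0=\lambda/(12\delta)$ and $c_1=(1-\delta)\lambda$, and define
\begin{equation}\label{eq:N}
N(k,\rho)=\max\Big\{\frac65c_0,\ \max_{w\ge0}\,(1+w)^{k+1}e^{-kw}(c_0+c_1w)\Big\}.
\end{equation}

\begin{lemma}\label{lem:prophet}
$\Proph_n(X)\le\Proph(G_X,\tau)+\delta k\mu\,\big(1+\eps_kN(k,\rho)\big)$.
\end{lemma}

Combining the two lemmas with the definition of $\gamma_k$ and Proposition~\ref{prop:hard} gives
\[
\DP_n(X)\ge\gamma_k\Proph_n(X)+\delta k\mu\,\eps_k\big(\kappa_k-\gamma_kN(k,\rho)\big).
\]
Since $\delta>1/2$ and $k\mu=\rho n\mu\ge\rho\,\Proph_n(X)$, the lower bound in Theorem~\ref{thm:main} holds whenever
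\begin{equation}\label{eq:condA}
\rho\le8/9\qquad\text{and}\qquad\gamma_kN(k,\rho)\le\kappa_k-0.005 .
\end{equation}
By \eqref{eq:static} and Proposition~\ref{prop:hard}, it also holds whenever
\begin{equation}\label{eq:condB}
(1-\rho)\,\eps_m/\eps_n\le\kappa_k-0.005 .
\end{equation}

\subsection*{Third step: covering all pairs $(k,n)$.}
The function $N$ is nonincreasing in $k$, because $(1+w)e^{-w}\le1$. It is increasing in $\rho$, because $c_1=1-\lambda/(e^\lambda-1)$ increases with $\lambda$, and so does $c_0$ (as $\lambda D'(\lambda)<1/2<\delta$). A single evaluation therefore bounds $N$ for all $k\ge k_0$ and $\rho\le\rho_0$. The inner function in \eqref{eq:N} is log-concave. Its maximizer $w^*$ is the positive root of
\[
kw^2+(kc_0/c_1-2)w-(1+c_0/c_1)=0.
\]
Every entry of Table~\ref{tab:cases} is thus obtained by evaluating an elementary formula.

\begin{table}[ht]
\centering\small
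\begin{tabular}{|l|cccccccc|}
\hline
$k$ & 1 & 2 & 3 & 4 & 5--6 & 7--9 & 10--24 & $\ge25$\\
\hline
$\kappa_k$ is at least & .519 & .502 & .487 & .476 & .461 & .446 & .400 & .350\\
$\rho_0$ & $1/3$ & $1/2$ & $3/5$ & $2/3$ & $3/4$ & $9/11$ & .845 & .885\\
$w^*$ (approximately) & 2.257 & 1.213 & .851 & .663 & .545 & .405 & .296 & .129\\
$N(k_0,\rho_0)$ is at most & .545 & .457 & .425 & .408 & .431 & .425 & .391 & .339\\
Left side of \eqref{eq:condB}, $\rho>\rho_0$, is at most & -- & -- & .471 & .448 & .409 & .354 & .394 & .340\\
\hline
\end{tabular}
\caption{Verification of \eqref{eq:condA} and \eqref{eq:condB}. Here $k_0$ is the smallest $k$ in the column. For $k\le9$, the inequality $\rho>\rho_0$ forces $n=k+1$. The last row uses the bound $\sqrt{1-\rho}$, except for $k=3$, where it uses the exact value $\eps_1/(4\eps_4)$.}
\label{tab:cases}
\end{table}

The table gives \eqref{eq:condA} for $\rho\le\rho_0$. Here we use $\gamma_k\le1$ for $k\ge2$, and $\gamma_1\le1-\kappa_1\eps_1\le0.81$. It gives \eqref{eq:condB} for $\rho>\rho_0$ when $k\ge3$.

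Two pairs remain. For these we use Type Coverage directly. If a policy accepts, in expectation, $A(q)$ agents from the top $q$-quantile, then it earns $\int A(q(x))dx$, which we compare with \eqref{eq:prophn}.
\begin{itemize}
\item For $(k,n)=(1,2)$, accept the first agent if it lies in the top third, and otherwise accept the second. Then $A(q)=\min\{q,\frac13\}+\frac23q\ge\frac56(2q-q^2)$. So $\gamma_{1,2}\ge5/6$, while $\gamma_1\le0.81$.
\item For $(k,n)=(2,3)$, use the quantiles $2/3$ and then $1/2$, and accept all remaining agents after a rejection. Then $A(q)=\min\{\frac83q,\,2q+\frac13,\,q+1\}\ge\frac89(3q-q^3)$. So $\gamma_{2,3}\ge8/9$, while $\gamma_2\le1-\kappa_2\eps_2\le0.865$.
\end{itemize}
This completes the proof of the lower bound.

\subsection*{Fourth step: the reverse comparison.}
Charging a full unit of time for each acceptance reverses the comparison.

\begin{lemma}\label{lem:reverse}
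Let $G$ be a Poisson instance with $G(0)=0$. There is an IID instance $X$ with mean $\mu=G(\infty)$ such that
\[
\DP_n(X)\le\DP(G,m)+k\mu,\qquad\Proph_n(X)\ge\Proph(G,m)+(1-2\eps_k)k\mu .
\]
\end{lemma}

Rescale the instance $G$ of Lemma~\ref{lem:bounded} to horizon $m$. Then $P=\Proph(G,m)$ and $\mu=G(\infty)$ satisfy $m\mu\le250P$. Apply Lemma~\ref{lem:reverse} to $\min\{Ku,G(u)\}$ and let $K\to\infty$. Using $1-\gamma_k\le\eps_k<1/2$, we get
\[
\gamma_{k,n}\le\frac{\gamma_kP+k\mu}{P+(1-2\eps_k)k\mu}\le\gamma_k+\frac{3\eps_kk\mu}P\le\gamma_k+750\,\eps_k\frac km .
\]
If $\rho\le1/2$, then $k/m\le2\rho$. If $\rho>1/2$, then $\gamma_{k,n}-\gamma_k\le1-\gamma_k\le2\rho\eps_k$. Theorem~\ref{thm:main} follows.

\section{The Tight Guarantee for Many Slots}\label{sec:large}

Let $B$ be a Brownian motion on a filtered probability space, and let $Z$ be a standard normal variable. Call a progressively measurable process $u$ \emph{admissible} if $\int_0^1\E f(u_t)\,dt\le\E f(Z)$ for every convex $f$. Define
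\[
c^*=\inf\ \frac12\,\E\Big|B_1+\int_0^1u_t\,dt\Big|,
\]
where the infimum is over all such spaces and all admissible $u$. The process $u$ represents the normalized deviation of the acceptance rate from $k$. Admissibility is the limit of Type Coverage, and the objective is the normalized number of unused slots.

\begin{theorem}\label{thm:large}
We have $\lim_{k\to\infty}\sqrt k\,(1-\gamma_k)=c^*$, and $0.152<c^*<0.19$.
\end{theorem}

The proof is in Appendix~\ref{app:large}. The static threshold corresponds to $u\equiv0$, whose cost is $1/\sqrt{2\pi}$. Together with Theorem~\ref{thm:main}, this shows that for all large $k$, adaptive policies lose less than half of $\eps_k$, whatever the number of agents.

\section{Concluding Remarks}

For every number of slots, the tight IID guarantee over all $n$ is the Poisson constant $\gamma_k$, which is characterized by \eqref{eq:equalizer}. Two questions remain. First, we do not prove that $\gamma_{k,n}$ decreases at every step in $n$. Theorem~\ref{thm:main} only gives $\gamma_{k,n'}<\gamma_{k,n}$ for $n'\ge Cn$, with an absolute constant $C$. Second, our descriptions of $\gamma_k$ and $c^*$ are exact but implicit, and we know no closed form for either.

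\appendix

\section{Missing Proofs for Section~\ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
Extend $\psi$ by $\psi(0)$ to negative arguments. Given $W^{l-1}$, equation \eqref{eq:hjb} is scalar. Its right side is bounded, continuous and nonincreasing in the unknown, so it has a unique solution.

Put $y_l=\dot W^l$, so that $\dot p_l=\psi(p_l)-y_{l-1}$. Assume inductively that for $t>0$ the function $y_{l-1}$ is nonnegative, nonincreasing, locally Lipschitz and smaller than $\psi(0)$. This is true of $y_0=0$. Then $\dot p_l>0$ whenever $t>0$ and $p_l\le0$. Hence $p_l>0$ for $t>0$, and $\dot p_l>0$ at arbitrarily small times. Since $\psi$ is locally Lipschitz on $(0,\infty)$, on each compact set of positive times we have $\ddot p_l\ge-K|\dot p_l|$ a.e., for some $K$. So $\dot p_l$ stays positive. It follows that $y_l=\psi(p_l)>y_{l-1}\ge0$ and that $y_l$ is nonincreasing. Also $y_l<\psi(0)$ for $t>0$, because $\psi$ is convex, nonincreasing and not constant. This completes the induction.

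Let $L_t$ be the number of free slots under any policy. While $L_t=l>0$, the sum of $W^{L_t}(T-t)$ and the reward collected so far has drift
\[
G(\sigma_t)-\sigma_tp_l(T-t)-\psi(p_l(T-t))\le0.
\]
Equality holds when $\sigma_t=s_l(t)$. Taking expectations proves the last two assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
The constant rate $k$ earns $G(k)\,\E\min\{1,\Gamma_k/k\}=(1-\eps_k)G(k)$. By Jensen's inequality $G(k)\ge\Proph(G)$, so $1-\gamma_k\le\eps_k$.

For the other direction, write $b=b_k$, $\Lambda=k+b$ and $a=k+1-b$, where $a$ may be negative. Take $\psi(p)=(\Lambda e^{-p}-a)^+$. By Lemma~\ref{lem:dp}, $\psi$ is positive along the solution. So $U_l=\exp(W^l)$ satisfies $\dot U_l=\Lambda U_{l-1}-aU_l$, with $U_0\equiv1$ and $U_l(0)=1$. Differentiation verifies that
\[
U_l(t)=e^{-at}\sum_{i=0}^l\frac{(\Lambda t)^i}{i!}+a\int_0^te^{-av}\frac{(\Lambda v)^l}{l!}\,dv .
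\]
For either sign of $a$ we have $ae^{a(1-v)}\le av^{-a}$ on $(0,1]$. Bounding the sum by a geometric series, we obtain
\[
U_k(1)\le e^{-a}\frac{\Lambda^k}{k!}\Big(\frac\Lambda{\Lambda-k}+\frac a{k+1-a}\Big)=e^{k-a}\Big(1+\frac bk\Big)^k\frac{(2k+1)\eps_k}b=e^{M_k-1}.
\]
Thus $\DP(G)\le M_k-1$. On the other hand,
\[
G(u)\ge\inf_{p\in\mathbb R}\{pu+\Lambda e^{-p}-a\}=u+u\log(\Lambda/u)-a.
\]
The digamma function $\Psi$ satisfies $\Psi(k+1)\le\log k+1/(2k)$, so $\E[\Gamma_k\log\Gamma_k]=k\Psi(k+1)\le k\log k+1/2$. Hence $\Proph(G)\ge k+k\log(\Lambda/k)-a-1/2=M_k$. This gives $1-\gamma_k\ge1/M_k=\kappa_k\eps_k$.

For $k=1,\ldots,9$, direct evaluation shows that $\kappa_k$ is at least
\[
0.519,\ 0.502,\ 0.487,\ 0.476,\ 0.468,\ 0.461,\ 0.455,\ 0.450,\ 0.446 .
\]
For $k\ge10$, let $J(y)=1+\log(1+y)/y$, which is decreasing and at most $2$. We have $b\eps_k\le e^{3/2}(1/\pi+\eps_k^2)$ and $b/k\ge2e^{3/2}\eps_k$. Also $2e^{3/2}\eps_k^2\le\frac32\eps_k$, since $\eps_k\le1/6$. Therefore
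\[
\frac1{\kappa_k}=b\eps_kJ(b/k)-\frac32\eps_k\le\frac{e^{3/2}}\pi\,J\big(2e^{3/2}\eps_k\big).
\]
Using $J\le2$ gives $\kappa_k\ge\pi e^{-3/2}/2>0.35$. For $k\le24$, using $\eps_k\ge\eps_{24}>0.0811$ gives $\kappa_k\ge0.4$.
\end{proof}

\section{Missing Proofs for Section~\ref{sec:poisson}}\label{app:poisson}

\begin{proof}[Proof of Theorem~\ref{thm:system} and Lemma~\ref{lem:bounded}]
Suppose that \eqref{eq:equalizer} holds. Then the policy $(s_l)$ earns $\theta\,\Proph(G)$ on every instance $G$, so $\gamma_k\ge\theta$. The same policy is optimal for the instance corresponding to $\psi$, so $\gamma_k\le\theta$. It remains to prove existence.

We use the following consequence of Gronwall's inequality. If rates $s^\eta_l(t)$ converge to $s_l(t)$ for a.e.\ $t$, boundedly on compact subsets of $[0,1)$, then the state probabilities converge. Hence the occupation measures converge weakly.

For $S\in[k,\infty]$, let $\mathcal G_S$ consist of the instances that are constant on $[S,\infty)$, so that $\mathcal G_\infty$ contains all instances. Let $\theta_S$ be the infimum of the ratio over $\mathcal G_S$. Replacing $G(u)$ by $G(\min\{u,S\})$ shows that $\theta_S\downarrow\gamma_k$. We consider only $S$ large enough that $\theta_S<1$. A minimizer is then nonconstant.

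\medskip\noindent\emph{Step 1: a minimizer meets every constraint with equality.}
Suppose that $G$ attains $\theta=\theta_S$ in $\mathcal G_S$. Let $\pi$ and $A$ refer to its optimal policy from Lemma~\ref{lem:dp}. Fix a finite $s\in(0,S]$. Let $G_\eta=G+\eta\min\{\cdot,s\}\in\mathcal G_S$, and let $A_\eta$ refer to the optimal policy of $G_\eta$. Then
\[
\theta\big(\Proph(G)+\eta Q(s)\big)\le\DP(G_\eta)\le\DP(G)+\eta A_\eta(s),
\]
so $A_\eta(s)\ge\theta Q(s)$.

As $\eta\to0$, the functions $\psi_\eta$ and the prices $p^\eta_l$ converge uniformly. Since $p_l$ is strictly increasing, $\psi$ is differentiable at $p_l(t)$ for all but countably many $t$. At these times the rates converge, by convexity. They are locally bounded because $-\psi_\eta'(p)\le\psi_\eta(0)/p$. Hence $A\ge\theta Q$ on $(0,S]$, and $|\pi|\ge\theta$.

The left side of \eqref{eq:cover} is zero for $G$. So $A=\theta Q$ on the support of $\nu$, and $|\pi|=\theta$ if $G(0)>0$. For a.e.\ $t$, the rate $s_l(t)$ is the unique maximizer of $G(u)-up_l(1-t)$. It is therefore either zero or in the support of $\nu$.

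Suppose that $(s',s'')$ is a component of $(0,S)\setminus\operatorname{supp}\nu$. Then $A$ is affine on this interval, and $A(s')=\theta Q(s')$. If $s''\in\operatorname{supp}\nu$, then also $A(s'')=\theta Q(s'')$, and strict concavity of $Q$ gives $A<\theta Q$ in between. Otherwise $s''=S$ and $\pi$ has no mass above $s'$. Then $A$ is constant beyond $s'$ while $Q$ strictly increases, so again $A<\theta Q$. Both cases are impossible, and thus $A=\theta Q$ on $(0,S]$.

It follows that the restriction of $\pi$ to $(0,\infty)$ is $\theta$ times the law of $\min\{\Gamma_k,S\}$. There is no mass at zero. If $G(0)>0$, this is because $|\pi|=\theta$. If $G(0)=0$, it is because $\psi(p_l)>0$ rules out the maximizer $u=0$.

\medskip\noindent\emph{Step 2: a minimizer satisfies}
\begin{equation}\label{eq:Ginfty}
G(\infty)\le\frac{4\,\DP(G)}{k(1-\theta_S)^2}.
\end{equation}
Let $L$ be the number of slots left unused by the optimal policy. By Step~1, $\E L=k-\int u\,d\pi\ge k(1-\theta)$. Let $M$ be the number of points minus their integrated intensity, so that $\E M^2\le k$. On the event $L>0$ a slot is free throughout, and $L=\int_0^1(k-\sigma_t)dt-M$. Hence
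\[
\|L\|_2\le\Big(\int(k-u)^2\,\pi(du)\Big)^{1/2}+\sqrt k\le2\sqrt k .
\]
By the Cauchy--Schwarz inequality, $\Pr[L>0]\ge k(1-\theta)^2/4$.

The functions $y_l=\dot W^l$ satisfy $\dot y_l=\psi'(p_l)(y_l-y_{l-1})$ a.e. Together with the equation for $x_l$, this shows that $\sum_lx_l(t)y_l(1-t)$ is constant. Comparing $t=0$ with $t\to1$ gives $y_k(1)=G(\infty)\Pr[L>0]$. By concavity $y_k(1)\le W^k(1)$, and \eqref{eq:Ginfty} follows.

\medskip\noindent\emph{Step 3: minimizers exist.}
Let $G_i$ be uniformly bounded instances with $\Proph(G_i)=1$. A subsequence converges on $(0,\infty)$ to a concave function $G$, which we extend continuously to $0$. By bounded convergence, $\Proph(G)=1$. Raise all rates of an optimal policy for $G$ by $\eta>0$. The resulting measure $\pi_\eta$ has no mass at zero, so
\[
\liminf_i\DP(G_i)\ge\lim_i\int G_i\,d\pi_\eta=\int G\,d\pi_\eta.
\]
Letting $\eta\to0$ gives $\liminf_i\DP(G_i)\ge\DP(G)$.

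For finite $S$, concavity gives $G(\infty)\le S\,\Proph(G)/Q(S)$ on $\mathcal G_S$. So the preceding argument produces a minimizer $G_S$ with $\Proph(G_S)=1$. By \eqref{eq:Ginfty} and $\gamma_k<1$, these minimizers are uniformly bounded as $S\to\infty$. The same argument then produces a minimizer in $\mathcal G_\infty$, and Step~1 gives \eqref{eq:equalizer}. Finally, Proposition~\ref{prop:hard} gives $k(1-\gamma_k)^2\ge0.35^2e^{-2}>4/250$, so \eqref{eq:Ginfty} yields Lemma~\ref{lem:bounded}.
\end{proof}

\section{Missing Proofs for Section~\ref{sec:finite}}\label{app:finite}

For Lemmas~\ref{lem:online} and~\ref{lem:prophet}, put
\[
R(r)=\frac1\rho+\min\Big\{r-\frac1\lambda,\ \beta\Big(r-\frac1\lambda\Big)\Big\},\qquad\omega(u)=uR(1/u)=\delta u+h(u).
\]
Note that $R(0)=\delta$. By \eqref{eq:GX}, for all $p\ge0$,
\begin{equation}\label{eq:Ghat}
G_X(u)+\delta\mu u=\int_0^\infty\min\{u,\,q(x)\omega(u)\}\,dx\le pu+\phi(p)\omega(u).
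\end{equation}
We first isolate the scalar inequality that dictates the choice of $\delta$ and $\beta$.

\begin{lemma}\label{lem:scalar}
Fix $\xi\in(0,1)$. For $y\in[1-\xi,1]$, let
\[
F(y)=\max_{r\ge0}\big\{\min\{R(r)-1,\ (1-\xi)R(r)\}-yr\big\}.
\]
Then $I:=\int_{1-\xi}^1F(y)\,y^{-2}\,dy\le0$.
\end{lemma}

\begin{proof}
Let $v=-\log(1-\xi)$. Over the range of integration, $\int y^{-2}dy=\xi/(1-\xi)=e^v-1$ and $\int y^{-1}dy=v$. Where $R(r)\ge1/\xi$, the function being maximized is nonincreasing in $r$. So we may restrict to $R(r)\le1/\xi$, where it equals $R(r)-1-yr$.

If $\xi\ge\rho$, the maximum is at $r=1/\xi-\delta$. Then $I=1-v(1/\xi-\delta)=v(D(\lambda)-D(v))\le0$.

If $\xi<\rho$, then $v<\lambda$ and
\[
F(y)=\frac1\rho-1-\frac y\lambda+\Big(\frac1\xi-\frac1\rho\Big)\Big(1-\frac y\beta\Big)^+.
\]
Let $\ell=-\log\beta$. When $v\le\ell$, the last term vanishes, and $I=(e^v-1)/(e^\lambda-1)-v/\lambda\le0$ by convexity.

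When $\ell<v<\lambda$, put $\chi=\ell-(1-\beta)\in(0,\ell)$. Integration gives
\[
I=1-\frac v\lambda-\Big(\frac1\xi-\frac1\rho\Big)\frac{v-\chi}\beta .
\]
Since $D'\le1/12$, we have $1/\xi-1/\rho\ge(\lambda-v)\big(\frac1{\lambda v}-\frac1{12}\big)$. Therefore
\[
I\le\Big(1-\frac v\lambda\Big)\Big(1-\frac{f(v)}\beta\Big),\qquad f(v)=\Big(1-\frac{\lambda v}{12}\Big)\Big(1-\frac\chi v\Big).
\]
The function $f$ is concave, so it suffices to check $f\ge\beta$ at $\ell$ and at $\lambda$. As $\lambda<2.2$ and $\ell<\log2$,
\[
f(\ell)=\beta\Big(1-\frac{\lambda\ell}{12}\Big)\frac{e^\ell-1}\ell\ge\beta\Big(1-\frac\ell5\Big)\Big(1+\frac\ell2\Big)\ge\beta .
\]
Next write $\eta=1-\beta=\lambda^2/10<1/2$. Then $\chi\le\eta^2/(2(1-\eta))$ and $(1-\frac56\eta)/(1-\eta)\le\frac76$. Hence
\[
f(\lambda)=1-\frac56\eta-\Big(1-\frac56\eta\Big)\frac\chi\lambda\ge1-\frac56\eta-\frac{7\lambda}{120}\eta\ge1-\eta=\beta.\qedhere
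\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:online}]
Let $W^l$ solve \eqref{eq:hjb} for $G_X$. We claim that for $0\le l\le k$, $j\ge\max\{l,1\}$ and all $t\ge0$,
\begin{equation}\label{eq:line}
W^l(t)+\delta\mu l\le V^l_j+(V^l_j-V^l_{j-1})(t+\delta l-j).
\end{equation}
The lemma is the case $l=k$, $j=n$, $t=\tau$. The claim is trivial for $l=0$. For $j=l\ge1$ it says $W^l(t)\le\mu t$, which holds because $G_X\le\mu$. We now assume \eqref{eq:line} for $(l,j)$ and $(l-1,j)$, where $j\ge l\ge1$, and deduce it for $(l,j+1)$.

The discrete prices $d^l_j=V^l_j-V^{l-1}_j$ satisfy $d^l_{j+1}=d^l_j+\phi(d^l_j)-\phi(d^{l-1}_j)$, with the last term absent when $l=1$. This update is nondecreasing in both prices, and $d^l_1\ge d^l_0=0$. So $d^l_j$ is nonnegative and nondecreasing in $j$. Put
\[
p=d^l_j,\qquad\Delta=d^l_j-d^l_{j-1}\ge0,\qquad\alpha=V^{l-1}_j-V^{l-1}_{j-1}\ge0 .
\]
Since $\phi$ is nonincreasing and $1$-Lipschitz, there is $\xi\in[0,1]$ with
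\[
V^l_j-V^l_{j-1}=\phi(p-\Delta)=\alpha+\Delta,\qquad V^l_{j+1}-V^l_j=\phi(p)=\alpha+(1-\xi)\Delta .
\]
If $\xi\Delta=0$, then \eqref{eq:line} is the same inequality for $j$ and $j+1$. Otherwise, for $z=t+\delta l-j$, define $g$ by
\[
W^l(t)+\delta\mu l=V^l_j+\alpha z+\Delta\,g(z).
\]
The domain of $g$ starts at $z_0=\delta l-j\le\delta-1$. The hypothesis for $(l,j)$ says $g(z)\le z$. Our goal is $g(z)\le(1-\xi)z$.

The hypothesis for $(l-1,j)$ gives $W^l(t)-W^{l-1}(t)\ge p+\Delta g(z)+\delta\alpha-\delta\mu$. Applying \eqref{eq:Ghat} at $p-\Delta$ and at $p$ gives
\[
G_X(u)+\delta\mu u\le pu+\alpha\,\omega(u)+\Delta\min\{\omega(u)-u,\ (1-\xi)\omega(u)\}.
\]
Substitute both bounds into \eqref{eq:hjb}, and use $\alpha\,\omega(u)\le\alpha(1+\delta u)$. This yields
\begin{equation}\label{eq:gprime}
g'(z)\le\sup_{u>0}\big\{\min\{\omega(u)-u,\ (1-\xi)\omega(u)\}-ug(z)\big\}.
\end{equation}
This inequality remains true when $\xi$ is decreased. By taking a limit, we may therefore assume $\xi<1$. With $F$ as in Lemma~\ref{lem:scalar} and $r=1/u$, inequality \eqref{eq:gprime} shows that
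\begin{equation}\label{eq:implication}
g(z)\ge F(y)\quad\Longrightarrow\quad g'(z)\le y .
\end{equation}

For $z\ge z_0$ and $y\in[1-\xi,1]$, consider
\[
\Theta(z,y)=\frac{g(z)}y-z-\int_y^1\frac{F(v)}{v^2}\,dv,\qquad\partial_y\Theta=\frac{F(y)-g(z)}{y^2}.
\]
We have $\Theta(z,1)\le0$. Taking $r=0$ shows $F\ge\delta-1\ge g(z_0)$, so also $\Theta(z_0,y)\le\Theta(z_0,1)\le0$.

Suppose that $\Theta(z_1,y_1)>0$ at some point. For small $\eta>0$, the function $\Theta(z,y)-\eta(z-z_0)$ has a positive maximum on $[z_0,z_1]\times[1-\xi,1]$. At a maximizer, $z>z_0$ and $y<1$. Hence $\partial_y\Theta\le0$ and $\partial_z\Theta\ge\eta$ there. In other words, $g(z)\ge F(y)$ and $g'(z)\ge(1+\eta)y$, contradicting \eqref{eq:implication}.

So $\Theta\le0$ everywhere. At $y=1-\xi$ this reads $g(z)\le(1-\xi)(z+I)$, and Lemma~\ref{lem:scalar} completes the induction.
\end{proof}

The prophet comparisons use two identities of de Moivre--Stein type \citep[see][]{DZ91}. Let $Y=b+c/\Gamma_{k+1}$ have density $f_Y$. The variable $R^*$ has mean $1/\rho$ and density $f^*(a)\propto(a-1)^{m-1}a^{-n-1}$. Then
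\begin{align}
\E[(Y-\E Y)\one\{Y>a\}]&=\frac{(a-b)^2f_Y(a)}k=\frac ck\Pr\Big[\Pois\Big(\frac c{a-b}\Big)=k\Big]&&(a>b),\label{eq:steinP}\\
\E[(R^*-\E R^*)\one\{R^*>a\}]&=\frac{a(a-1)f^*(a)}k=\frac mk\Pr[\Bin(n,1/a)=k]&&(a>1).\label{eq:steinB}
\end{align}
In each line, the first equality follows by differentiating in $a$, and the second by writing out the density. Consequently, if $\E Y=1/\rho$ and $\Pr[Y>a]=\Pr[R^*>a]$ at some $a>\max\{1,b\}$, then
\begin{equation}\label{eq:touch}
\E(Y-a)^+-\E(R^*-a)^+=\frac{(a-b)^2f_Y(a)-a(a-1)f^*(a)}k .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:prophet}]
Let $\widetilde R=R(\tau/\Gamma_{k+1})$. By \eqref{eq:Ghat} and the identity $\E f(\Gamma_k)=k\,\E[f(\Gamma_{k+1})/\Gamma_{k+1}]$,
\[
\Proph(G_X,\tau)+\delta k\mu=k\int_0^\infty\E\min\{1,q(x)\widetilde R\}\,dx .
\]
In view of \eqref{eq:prophn} and $\int q=\mu$, it suffices to show that
\[
E(a):=\E\min\{a,R^*\}-\E\min\{a,\widetilde R\}\le\delta\eps_kN(k,\rho)\qquad\text{for all }a\geq 0.
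\]
The function $E$ is continuously differentiable. It vanishes for $a\le\delta$ and has positive derivative on $(\delta,1]$. Its limit at infinity is
\[
E(\infty)=(1-\beta)\,\E\Big(\frac\tau{\Gamma_{k+1}}-\frac1\lambda\Big)^+=\frac{(1-\beta)\eps_k}\lambda=\delta\eps_k\cdot\frac65c_0 .
\]
So we need only bound $E$ at a global maximizer $a>1$, if there is one. At such a point $\Pr[\widetilde R>a]=\Pr[R^*>a]$. Also, the right derivative of $E'$ is nonpositive, so the right-continuous density of $\widetilde R$ at $a$ is at most $f^*(a)$.

Suppose first that $a\ge1/\rho$. Above $1/\rho$, the variable $\widetilde R$ agrees with $Y=b+\beta\tau/\Gamma_{k+1}$, where $b=1/\rho-\beta/\lambda$. This $Y$ has mean $1/\rho$, and $E(a)=E(\infty)+\E(Y-a)^+-\E(R^*-a)^+$. We claim that $(a-b)^2\le a(a-1)$. At $a=1/\rho$ this holds because
\[
\lambda^2\,\frac{1-\rho}{\rho^2}=1-\lambda^2D'(\lambda)\ge1-\frac{\lambda^2}{12}\ge\beta^2 .
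\]
It persists for larger $a$ because $b>1/2$. Thus \eqref{eq:touch} gives $E(a)\le E(\infty)$.

Suppose next that $a<1/\rho$. Below $1/\rho$, the variable $\widetilde R$ agrees with $Y=\delta+\tau/\Gamma_{k+1}$, which also has mean $1/\rho$. So $E(a)=\E(Y-a)^+-\E(R^*-a)^+$. Define $w>0$ by $a-\delta=1/(\lambda(1+w))$. By \eqref{eq:touch}, the inequality $f_Y(a)\le f^*(a)$, and \eqref{eq:steinP},
\[
E(a)\le\Big(1-\frac{a(a-1)}{(a-\delta)^2}\Big)\frac1\lambda\Pr[\Pois(k(1+w))=k].
\]
The probability equals $\eps_k(1+w)^ke^{-kw}$. Expanding the first factor gives
\[
1-\frac{a(a-1)}{(a-\delta)^2}=\lambda(1+w)\big(\lambda D'(\lambda)+\delta(1-\delta)\lambda w\big)\le\lambda\delta(1+w)(c_0+c_1w).
\]
Hence $E(a)\le\delta\eps_kN(k,\rho)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reverse}]
Define $H(q)=\mu q+(1-q)G(q/(1-q))$ on $[0,1)$, and $H(1)=\mu$. This function is continuous and concave, and $H(0)=0$. It is nondecreasing, because $H'=\mu-G(u)+(1+u)G'(u)\ge0$ at $u=q/(1-q)$. Let $X=H'(U)$ with $U$ uniform on $[0,1]$. Then $\E X=\mu$, and $H(q)$ is the expected reward from accepting one agent in the top $q$-quantile. So
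\[
V^l_{i+1}=\sup_{q\in[0,1)}\{H(q)+qV^{l-1}_i+(1-q)V^l_i\}.
\]
We show by induction that $V^l_{l+j}\le W^l(j)+\mu l$. This is clear if $l=0$ or $j=0$. Otherwise, with $u=q/(1-q)$, the expression in braces for $i=l+j-1$ is at most
\[
W^l(j)+\mu l+(1-q)\Big[G(u)-u\,p_l(j)-\big(W^l(j)-W^l(j-1)\big)\Big].
\]
The bracket is nonpositive, since concavity gives $W^l(j)-W^l(j-1)\ge\dot W^l(j)=\psi(p_l(j))$. Taking $l=k$ and $j=m$ proves the first inequality.

For the second, write $G(u)=\int_0^\infty\min\{u,s(x)\}dx$, where $\int s=\mu$. Let $Y=1+m/\Gamma_{k+1}$, which has mean $1/\rho$. By \eqref{eq:prophn}, $\Proph_n(X)=k\,\E[R^*H(1/R^*)]$. Therefore
\begin{align*}
\Proph_n(X)&=k\mu+k\int\E\min\{1,s(x)(R^*-1)\}\,dx,\\
\Proph(G,m)&=k\int\E\min\{1,s(x)(Y-1)\}\,dx .
\end{align*}
It thus suffices to show that $\E(R^*-a)^+-\E(Y-a)^+\le2\eps_k$ for all $a$. This difference vanishes for $a\le1$ and tends to zero at infinity. At a positive maximum the two tail probabilities agree and $f^*(a)\le f_Y(a)$. By \eqref{eq:touch} and \eqref{eq:steinB}, the maximum is at most
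\[
\frac{(a-1)f^*(a)}k=\frac{m(k+1)}{k(n+1)}\Pr[\Bin(n+1,1/a)=k+1]\le\frac{m(k+1)}{k(n+1)}\cdot\frac{\eps_{k+1}\eps_m}{\eps_{n+1}}\le2\eps_k .\qedhere
\]
\end{proof}

\section{Missing Proofs for Section~\ref{sec:large}}\label{app:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Admissibility implies $\E\int u_t\,dt=0$ and $\E\int u_t^2\,dt\le1$. So the objective also equals the expected positive part, or the expected negative part, of $B_1+\int u$.

Given a point process $K^k$ with intensity $k+\sqrt k\,u^k_t$, write
\[
U^k_t=\int_0^tu^k_v\,dv,\qquad B^k_t=\frac{K^k_t-kt}{\sqrt k}-U^k_t .
\]
The martingale $B^k$ has jumps of size $1/\sqrt k$ and predictable quadratic variation $t+U^k_t/\sqrt k$. Suppose that $\E\int_0^1(u^k_t)^2dt$ is bounded. Then $B^k_1$ and $U^k_1$ are bounded in $L^2$. Moreover, $B^k$ converges in law to Brownian motion by the martingale central limit theorem \citep[Theorem~7.1.4]{EK86}.

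\medskip\noindent\emph{Lower bound on the loss.}
Run the policy of Theorem~\ref{thm:system}, and continue at rate $k$ after the last slot is filled. Under $dt\times d\Pr$, the variable $u^k_t$ has the law of $(\Gamma_k-k)/\sqrt k$ with probability $\gamma_k$, and is zero otherwise. Its mean is $0$, its second moment is at most $1$, and its law tends to that of $Z$. The expected number of unused slots is $k(1-\gamma_k)$, so
\[
\sqrt k\,(1-\gamma_k)=\E(B^k_1+U^k_1)^- .
\]
The bound on $\E\int(u^k_t)^2dt$ makes $U^k$ tight in $C[0,1]$. Take a subsequence realizing the lower limit of the left side, along which $(B^k,U^k)$ converges in law to some $(B,U)$. By uniform integrability, $B$ is a martingale in the filtration generated by $(B,U)$. By L\'evy's theorem, it is a Brownian motion in that filtration.

For convex $f\ge0$, the functional $U\mapsto\int f(\dot U)$ is a supremum of continuous functionals, indexed by partitions of $[0,1]$. It is therefore lower semicontinuous. Taking $f(x)=x^2$ shows that $U$ is absolutely continuous, with an adapted derivative $u$. Taking $f(x)=(x-z)^+$ gives $\int_0^1\E(u_t-z)^+dt\le\E(Z-z)^+$ for every $z$. Also $\E U_1=0$, so $u$ is admissible. Hence
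\[
\liminf_k\sqrt k\,(1-\gamma_k)=\E(B_1+U_1)^-\ge c^*.
\]

\medskip\noindent\emph{Upper bound on the loss.}
Fix $\eta>0$ and an admissible $u$ with objective at most $c^*+\eta$. Conditioning on the path of $B$ keeps $u$ adapted, since future increments of $B$ are independent of the past. By Jensen's inequality it preserves admissibility and does not raise the objective. So we may assume that $u$ is adapted to $B$.

Approximate $u$ within $\eta$ in $L^2(dt\times d\Pr)$ by a piecewise constant process $\hat u$, whose value on each piece is a bounded continuous function of finitely many earlier values of $B$. Say $|\hat u|\le C$. For large $k$, define $K^k$ by applying the same functions to $B^k$. Use this process as a policy, stopping at the time $\zeta$ of its $k$-th point. Then
\[
(k-C\sqrt k)\,\E(1-\zeta)^+\le\E(K^k_1-k)^+\le(c^*+2\eta+o(1))\sqrt k .
\]
The laws of $u^k_t$ (under $dt\times d\Pr$) and of $(\Gamma_k-k)/\sqrt k$ converge weakly, with bounded second moments. So their expectations of $\min\{z,\cdot\}$ converge uniformly in $z$. By admissibility of $u$, uniformly in $s$,
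\[
\E\int_0^1\min\{s,\,k+\sqrt k\,u^k_t\}\,dt\ge Q(s)-(\eta+o(1))\sqrt k .
\]
Stopping at $\zeta$ reduces the left side by at most $(k+C\sqrt k)\,\E(1-\zeta)^+$. Hence
\[
A(s)\ge Q(s)-(c^*+3\eta+o(1))\sqrt k.
\]
For $s\ge k-C\sqrt k$ we have $Q(s)\ge(1-o(1))k$. For smaller $s$ we have $A(s)=s\big(1-\E(1-\zeta)^+\big)$ and $Q(s)\le s$. So $A\ge\theta Q$ everywhere, with $\theta=1-(c^*+3\eta+o(1))/\sqrt k$. By \eqref{eq:cover}, $\gamma_k\ge\theta$. Letting $\eta\to0$ proves the convergence.

\medskip\noindent\emph{Bounds on $c^*$.}
For a function $f$ bounded below and a square-integrable adapted $u$, the variational formula of \citet{BD98} gives
\[
\E\Big[f\Big(B_1+\int_0^1u_t\,dt\Big)+\frac12\int_0^1u_t^2\,dt\Big]\ge-\log\E e^{-f(B_1)}.
\]
Take $f(x)=\frac52|x|$, and use $\E\int u_t^2\,dt\le1$. This gives
\[
5c^*\ge-\log\big(2e^{25/8}\Pr[Z>5/2]\big)-\tfrac12>0.763,
\]
so $c^*>0.152$.

Finally, define $r(t)\in[0,1/2)$ by $t=-r-\frac12\log(1-2r)$. Then $(r^2)'=1-2r$ and $r(t)\sim\sqrt t$ as $t\to0$. Let $dY_t=dB_t+u_t\,dt$, with $Y_0=0$ and $u_t=-Y_t/r(t)$. The process $Y$ is centered and Gaussian. Its variance $v$ solves $v'=1-2v/r$, so $v=r^2$. Each $u_t$ is therefore standard normal, and $u$ is admissible. Since $r(1)<0.475$, we conclude that $c^*\le r(1)/\sqrt{2\pi}<0.19$.
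\end{proof}

\end{document}
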